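\documentclass[fontsize=11pt,a4paper,DIV=15]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}

\def\AA{{\cal A}}
\def\BB{{\cal B}}
\def\HH{{\cal H}}
\def\eps{\varepsilon}
\def\qedclaim{\hfill$\triangle$\smallskip}

\title{Arrangements of Circles and Pseudocircles:\\ Corridors and Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Felsner and Scheucher conjectured that a simple arrangement of $n$ pairwise
intersecting pseudocircles has at least $n-1$ triangular cells. They proved
a lower bound of $2n/3$, and nothing better was known even for proper
circles. We prove the conjecture asymptotically for circles: the minimum
number of triangles in a simple arrangement of $n$ pairwise intersecting
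circles is $n-o(n)$. The exact bound and the case of pseudocircles remain open.

Concerning the maximum number of triangles, we construct for every power of
two $n\ge4$ an arrangement of $n$ pairwise intersecting pseudocircles with
$\frac43\binom n2+\frac{n-4}{6}$ triangles. Hence the linear term in the known
upper bound $\frac43\binom n2+O(n)$ is needed. A variant yields the first
infinite family of digon-free arrangements with more than $\frac43\binom n2$
triangles.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A simple arrangement of $n$ lines in the Euclidean plane has at least $n-2$
triangles. This was stated by Roberts in 1889 and proved by
Shannon~\cite{Sh79}. Felsner and Kriegel~\cite{FK99} extended it to
pseudolines. Gr\"unbaum~\cite{Gr72} asked for results of this kind for
circles and pseudocircles. In this paper we determine the asymptotic minimum
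number of triangles for pairwise intersecting circles, and we sharpen what is
known about the maximum for pseudocircles. We first fix the terminology.

An \emph{arrangement of pseudocircles} is a finite family of simple closed
curves on the sphere, any two of which are disjoint or meet in exactly two
points, where they cross. An arrangement is
\begin{description}
\item[\emph{simple},] if no point lies on three of the curves.
\item[\emph{intersecting},] if any two of the curves meet.
\item[\emph{digon-free},] if no cell is bounded by only two edges.
\end{description}
All our arrangements are simple. An intersecting arrangement of $n\ge3$ curves
is a 2-connected plane graph whose vertices are the crossings. We write $p_k$
for the number of cells with $k$ edges. Cells with two, three, and four edges
are \emph{digons}, \emph{triangles}, and \emph{quadrangles}.

Snoeyink and Hershberger~\cite{SH91} proved $2p_2+3p_3\ge4n$ for intersecting
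arrangements, so that $p_3\ge4n/3$ in the digon-free case. Felsner and
Scheucher~\cite{FS21} disproved Gr\"unbaum's conjectured bound $2n-4$ for this
case, and Felsner, Roch, and Scheucher~\cite{FRS24} showed that
$\lceil4n/3\rceil$ is the true minimum. Gr\"unbaum's conjecture $p_2\le2n-2$
was confirmed by Ackerman, Dam\'asdi, Keszegh, Pinchasi, and Raffay, first for
circles~\cite{ADKPR24} and then for pseudocircles~\cite{ADKPR25}.

Less is known about triangles when digons are allowed. A curve that forms a
digon with a side of a triangle turns the triangle into a pentagon, and a
single curve can destroy linearly many triangles in this way. Felsner and
Scheucher proved $p_3\ge2n/3$. They gave examples with $n-1$ triangles, checked
that there are none with fewer for $n\le7$, and posed the following conjecture,
which is repeated in~\cite{FRS24}.

\begin{conjecture}[\cite{FS21}]\label{conj:FS}
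For $n\ge3$, intersecting arrangements of $n$ pseudocircles satisfy $p_3\ge n-1$.
\end{conjecture}

In Section~\ref{sec:few} we prove $p_3\ge n-o(n)$ for intersecting
arrangements of circles. This is asymptotically tight. It does not settle
Conjecture~\ref{conj:FS}: we neither remove the error term nor improve the
bound for pseudocircles. The closest earlier argument is that of Felsner and
Kriegel~\cite{FK99}, who assign each edge to the side on which the two
pseudolines through its endpoints converge. We use a fractional version of
this idea. Their count obtains the term $n$ from the unbounded cells, which do
not exist on the sphere. We obtain it from the total length of the circles,
using chains of cells that we call corridors.

In Section~\ref{sec:max} we turn to the maximum. Felsner and
Scheucher~\cite{FS21} proved $p_3\le\frac43\binom n2+O(n)$ and observed that
great-circle arrangements attain $\frac43\binom n2$ for infinitely many $n$.
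They found larger values for a few small $n$, but no infinite family was
known~\cite{FRS24}. We construct one whose excess is linear in~$n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intersecting Arrangements of Circles with few Triangles}
\label{sec:few}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
The minimum number of triangles in intersecting arrangements of $n\ge3$ circles is
\begin{enumerate}[(i)]
\item at most $n-1$,
\item at least $n-o(n)$.
\end{enumerate}
\end{theorem}

For pseudocircles, part (i) is in~\cite{FS21}. The following construction
shows that circles suffice.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Three mutually tangent circles, slightly enlarged, form two triangles. To add a
circle, choose an edge $e$ of a triangle and let $C$ be the circle containing
$e$. Draw a circle $C'$ very close to $C$ through two interior points of $e$.
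The cells between $C$ and $C'$ are one digon, two triangles, and quadrangles.
The two old cells at $e$ gain two edges each, and all other old cells keep
their size. Hence $p_3$ increases by at most one.
\end{proof}

The plan for part (ii) is as follows. Give each circle length $1$. If there
are few triangles, then almost all of the total length $n$ lies along thin
corridors that lead from a triangle to a triangle. A thin corridor follows a
single circle and goes around it at most once. After a suitable weighting,
each triangle is the end of at most two corridors. So there are about $n$
corridors, and at least about $n$ triangles.

\subsection{Corridors}

The results of this subsection hold for pseudocircles. They rest on the
sweeping lemma of Snoeyink and Hershberger~\cite[Lemma~3.2]{SH91}; see
also~\cite{AFORSV}. It says that, in an arrangement in the plane, any
pseudocircle can be expanded until it encloses all the others, in such a way
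that the curves always form an arrangement of pseudocircles and only three
kinds of steps occur: it passes over a triangle, it passes over a digon, or it
creates a digon with a curve that it did not meet before.

Let $\BB$ be an arrangement, not necessarily intersecting. Let $J$ be a Jordan
curve that avoids the vertices of $\BB$ and meets the curves in finitely many
crossings, and let $Q$ be a side of $J$. An \emph{ear} of $Q$ is a component
of $Q\setminus\bigcup\BB$ bounded by one arc of $J$ and by one or two arcs of
curves of $\BB$. An ear has at most one vertex of $\BB$ on its boundary.

\begin{lemma}\label{lem:ear}
If $J$ crosses some curve of $\BB$ and $Q$ has at most one ear, then $Q$
contains a curve of $\BB$.
\end{lemma}

\begin{proof}
Otherwise the curves of $\BB$ meet $Q$ in arcs with both ends on $J$. Two of
these arcs cross once if their ends alternate on $J$, and twice or not at all
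otherwise. Identify the other side of $J$ with a convex disk and close each arc
by a segment in this disk, in general position. Together with $J$, the closed
curves form an arrangement of pseudocircles in which $J$ meets every other
curve. Choose a cell in $Q$ as the unbounded cell, taking the ear if there is
one, and expand $J$. The first step cannot create a digon. So it passes over a
bounded triangle or digon in $Q$. This is a further ear, a contradiction.
\end{proof}

Now let $\AA$ be intersecting. A \emph{corridor} is a sequence
$f_0,e_1,f_1,\dots,e_r,f_r$ with $r\ge0$, where the edge $e_i$ separates the
cells $f_{i-1}$ and $f_i$, and where $e_i$ and $e_{i+1}$ have no common vertex
for $0<i<r$. Triangles and digons can only occur at the ends of a corridor.

\begin{lemma}\label{lem:distinct}
The cells of a corridor are distinct.
\end{lemma}

\begin{proof}
Take a shortest counterexample, so that $f_0=f_r$ and $f_0,\dots,f_{r-1}$ are
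distinct. Draw a Jordan curve $J$ through these cells that crosses
$e_1,\dots,e_r$. For $0<i<r$, both parts of $f_i\setminus J$ have at least two
vertices on their boundary. So each side of $J$ has at most one ear, namely in
$f_0$. By Lemma~\ref{lem:ear} each side contains a curve of $\AA$. These two
curves are disjoint, which is impossible.
\end{proof}

The \emph{body} of a corridor is the set $R=f_0\cup e_1\cup\dots\cup e_r\cup f_r$.
By Lemma~\ref{lem:distinct} it is an open disk. Its boundary $\partial R$ is a
closed walk in $\AA$, which may touch itself but does not cross itself. Since
consecutive edges $e_i$ are disjoint, at each vertex this walk either goes
straight or turns towards $R$. The turns are the \emph{corners} of $R$, and the
arcs between consecutive corners are its \emph{sides}. For a further curve $c$,
the components of $c\cap R$ are the \emph{chords} of $c$ in~$R$.

\begin{lemma}\label{lem:three}
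Let $R$ be the body of a corridor of $\AA$, and let $\AA\cup\{c\}$ be an
arrangement of pseudocircles. Then no chord of $c$ separates two other chords
of $c$ in $R$.
\end{lemma}

\begin{proof}
Suppose that the chord $c_2$ separates two others. Let $R_1$ and $R_3$ be the
components of $R\setminus c$ on the two sides of $c_2$. Each $R_i$ has a
further chord $c_i$ on its boundary. The set $R'=R_1\cup c_2\cup R_3$ is an
open disk. Its boundary is a walk in $\AA\cup\{c\}$ that turns only towards
$R'$. Draw a simple arc $\gamma$ through $R'$ from a point $z_1\in c_1$ to a
point $z_3\in c_3$ that crosses $c_2$ in a single point $z_2$. Let $\kappa$ be
the arc of $c$ from $z_3$ to $z_1$ that avoids $z_2$. Then $J=\gamma\cup\kappa$
is a Jordan curve. We obtain a contradiction by finding a curve of $\AA$ on
each side of $J$.

Let $L$ be a side of $J$. Since $c$ crosses $\gamma$ at $z_2$, exactly one of
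the two arcs of $c\setminus(\kappa\cup\{z_2\})$ lies in $L$. By symmetry we may
assume that it is the arc between $z_2$ and $z_3$, and that $L$ is to the left
of $\gamma$. Then $J$ turns right at $z_3$ and left at $z_1$. Let $W_0$ be the
part of $\partial R'$ to the left of $\gamma$. It leads from an endpoint $q_1$
of $c_1$ to an endpoint $q_3$ of $c_3$. Extend it to a closed walk $W$ by
following $c$ from $q_3$ through $z_3$ and along $\kappa$ to $q_1$. The walk
$W$ turns left when it closes up at $q_1$. Everywhere else it turns right or
goes straight.

Move $\gamma$ to the left within $R'$ until it runs close to $W_0$, sliding its
ends along $c_1$ and $c_3$. Then move $\kappa$ off $c$ to the right, by a much
smaller distance. This yields a Jordan curve $J'$ that accompanies $W$ on its
right-hand side. It crosses no curve at a right turn of $W$, one curve where
$W$ goes straight, and two curves at the left turn. Except for the arc between
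these last two crossings, every arc into which the curves cut $J'$ runs along a
complete edge of $W$. Hence the left side $Q$ of $J'$ has at most one ear.

By Lemma~\ref{lem:ear}, $Q$ contains a curve $C$ of $\AA\cup\{c\}$. Since $J'$
crosses $c$, we have $C\in\AA$. The set $Q\setminus L$ is a thin band along
$\kappa$, and every curve of $\AA$ that enters this band crosses $J'$.
Therefore $C\subset L$.
\end{proof}

\subsection{Corridors of small Area}

For the rest of the section we consider intersecting arrangements of circles
on the unit sphere. For an arc $a$ of a circle, let $\ell(a)$ be its length
divided by the length of the circle. We extend $\ell$ additively to walks. For
an edge $e$ of a cell $f$, let $\theta,\theta'\in(0,\pi)$ be the exterior
angles of $f$ at the ends of $e$, and put
\[
x(e,f)=\frac{\theta+\theta'}{2\pi},\qquad \omega(e)=1-|2x(e,f)-1| .
\]
If $f'$ is the other cell at $e$, then $x(e,f)+x(e,f')=1$. So $\omega(e)\in[0,1]$
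does not depend on the choice of the cell. An arrangement is \emph{normalized}
if both sides of each circle are caps of angular radius at least $\rho=0.4$.

\begin{lemma}\label{lem:normal}
Every intersecting arrangement of circles is isomorphic to a normalized one.
In a normalized arrangement, each cell $f$ satisfies $\ell(\partial f)=O(1)$ and
$\sum_{e\subset\partial f}\omega(e)=O(1)$.
\end{lemma}

\begin{proof}
Draw the arrangement in the plane so that a circle of minimum radius is the
unit circle. Every circle contains a point $p$ with $|p|=1$ and a point $q$
with $|p-q|=2$. Inverse stereographic projection maps $p$ and $q$ to points at
Euclidean distance at least $4/\sqrt{20}>2\sin\rho$. So the image is normalized.

Let $p$ be an interior point of an edge of $f$. The open cap on the other side
of this edge is disjoint from $f$. Hence, for every point on the outer normal
at $p$ within distance $\rho/2$, the unique nearest point of the closure of $f$
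is $p$. These normal segments are therefore pairwise disjoint. They sweep an
area of at least $\rho/4$ times the perimeter of $f$, so the perimeter is
$O(1)$. The circles have bounded geodesic curvature, and the Gauss--Bonnet
formula shows that the exterior angles of $f$ sum to $O(1)$. Finally,
$\omega(e)\le2x(e,f)$.
\end{proof}

Consider a sequence of bodies $R_\nu$ of corridors in normalized arrangements.
Suppose that each $R_\nu$ has $k$ sides, numbered $1,\dots,k$ in cyclic order,
and that the area of $R_\nu$ tends to $0$. After passing to a subsequence, the
sides and their circles converge. Let $\ell_i$ be the limit of the
$\ell$-length of side $i$, and let $\theta_i\in[0,\pi]$ be the limit of the
exterior angle between sides $i$ and $i+1$. Sides $i<j$ are \emph{opposite} if
$\theta_i+\dots+\theta_{j-1}=\pi$.

\begin{lemma}\label{lem:thin}
In this situation the following hold.
\begin{enumerate}[(a)]
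\item $\theta_1+\dots+\theta_k=2\pi$.
\item There are numbers $\lambda_{ij}=\lambda_{ji}\ge0$ with
$\ell_i=\sum_j\lambda_{ij}$, such that $\lambda_{ij}>0$ only if sides $i$ and
$j$ are opposite.
\item $\ell_1+\dots+\ell_k\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark the endpoints of the limit arcs and the common points of distinct limit
circles. The marks cut the limit arcs into finitely many open arcs, the
\emph{pieces}. Let $P$ be a piece, and let $U$ be a narrow curvilinear
rectangle around a compact subarc of $P$. For large $\nu$, the walk
$\partial R_\nu$ traverses $U$ lengthwise once for each side whose limit
contains $P$, and does not meet $U$ otherwise. These traversals converge to
$P$ and do not cross. The two outermost parts of $U$ are not in $R_\nu$,
because their areas do not tend to $0$. Hence the traversals come in pairs of
opposite direction, and each pair encloses a thin \emph{strip} of $R_\nu$.
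Passing to a subsequence, we may assume that the pairing over each piece is
fixed. Let $\lambda_{ij}$ be the total $\ell$-length of the pieces over which
sides $i$ and $j$ are paired. Then $\ell_i=\sum_j\lambda_{ij}$.

In the limit, the two boundary arcs of a strip make opposite contributions to
the integral of the geodesic curvature along $\partial R_\nu$. So this integral
tends to $0$, as does the area, and Gauss--Bonnet gives~(a).

A \emph{cut} is a short arc across a strip, along a circle transversal to the
piece. If we divide $R_\nu$ by finitely many disjoint cuts, the same
cancellation occurs in each part. So the exterior angles of each part sum to
$2\pi$ in the limit. Each cut on the boundary of a part contributes $\pi$ to
this sum, through its two corners. With one cut, this shows that paired sides
are opposite, which proves~(b). It also shows that no part is bounded by three
cuts. Thus, of any three cuts, one separates the other two.

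Suppose that (c) fails. Then the strips have total $\ell$-length greater than
$1$. So either two strips lie over the same piece, or there are pieces on two
different circles. In the first case take a circle $c$ that crosses this piece
twice. In the second case take the circle through two points of one piece and
one point of the other, and perturb it to a circle $c$ that crosses the first
piece twice and the second at least once. In both cases, for large $\nu$, three
of the chords of $c$ in $R_\nu$ are cuts. One of them separates the other two.
After a small perturbation of $c$ into general position, this contradicts
Lemma~\ref{lem:three}.
\end{proof}

The next lemma tells us how to route weighted corridors through a thin cell.

\begin{lemma}\label{lem:polygon}
Let $\theta_1,\dots,\theta_k\in[0,\pi]$ have sum $2\pi$. Put
$x_i=(\theta_{i-1}+\theta_i)/2\pi$ and $\omega_i=1-|2x_i-1|$, with cyclic
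indices. There are weights $w_{ij}\ge0$ on the unordered pairs of distinct
sides such that
\begin{enumerate}[(a)]
\item $\sum_j w_{ij}=\omega_i$ for every $i$,
\item $w_{ij}=0$ if $k\ne3$ and sides $i,j$ are consecutive,
\item the numbers $m_h=\sum_{\{i,j\}\not\ni h}w_{ij}$ satisfy
$m_h+m_{h'}=2(1-x_h)+2(1-x_{h'})$ whenever $h$ and $h'$ are opposite.
\end{enumerate}
\end{lemma}

\begin{proof}
Give side $i$ the direction $\alpha_i=\theta_1+\dots+\theta_{i-1}$. Choose an
angle $u$ uniformly at random and label side $i$ with the sign of
$\cos(\alpha_i-u)$. Since every $\theta_i$ is at most $\pi$, almost surely the
signs form exactly two cyclic runs. Call a run \emph{long} if it has at least
two sides. If both runs are long, pair the first side of one with the first
side of the other, and likewise the last sides. If just one run is long, pair
its first side with its last. Let $w_{ij}$ be the probability that $i$ and $j$
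are paired. Then (b) holds by construction. Side $i$ is paired exactly if its
two neighbours have different signs. This has probability
$\min\{2x_i,2-2x_i\}=\omega_i$, which is~(a).

The number of pairs equals the number of long runs. Opposite sides $h,h'$ lie
in different runs, so no other side can form a run by itself. Put $y=2x_h-1$
and $y'=2x_{h'}-1$. Side $h$ forms a run by itself with probability
$y^+=\max\{y,0\}$, and similarly for $h'$. The expected number of pairs is
therefore $N=2-y^+-y'^+$. Since $m_h=N-\omega_h$, we get
\[
m_h+m_{h'}=4-2y^+-2y'^+-(1-|y|)-(1-|y'|)=2-y-y',
\]
which is (c).
\end{proof}

\subsection{Ladders and the Lower Bound}

A cell is \emph{special} if it is not a quadrangle. Starting from an edge, we
can pass through quadrangles in both directions, always to the opposite edge.
By Lemma~\ref{lem:distinct} we reach special cells on both ends. The resulting
corridor is a \emph{ladder}. Its first and last edges $e,e'$ are its \emph{end
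edges}. Every edge is crossed by exactly one ladder, and every quadrangle lies
in exactly two.

If $e\ne e'$, the quadrangles of the ladder $\Lambda$ form a corridor whose
body has four sides: $e$, $e'$, and two circular arcs, the \emph{rails}. The
\emph{area} of $\Lambda$ is the area of this body, and $\ell(\Lambda)$ is the
total $\ell$-length of the rails. If $e=e'$, both quantities are $0$.

We now distribute the total length $n$ of the circles. The \emph{demand} of a
special cell $f$, and of a ladder $\Lambda$ whose end edges $e,e'$ belong to
the end cells $f,f'$, is
\begin{align*}
D(f)&=\sum_{e\subset\partial f}\bigl(1-x(e,f)\bigr)\,\ell(e),\\
D(\Lambda)&=\tfrac12\ell(\Lambda)+\bigl(x(e,f)-\tfrac12\bigr)\ell(e)
+\bigl(x(e',f')-\tfrac12\bigr)\ell(e').
\end{align*}
If $e=e'$, then $D(\Lambda)=0$. Each incidence of an edge $e$ with a cell
contributes $\frac12\ell(e)$ to the sum of all demands. Indeed, if the cell is
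a quadrangle, then $e$ is on a rail of exactly one of its two ladders. If the
cell is special, the contribution is shared between the cell and the ladder
that ends there. Hence
\begin{equation}\label{eq:total}
\sum_f D(f)+\sum_\Lambda D(\Lambda)=\sum_e\ell(e)=n .
\end{equation}

\begin{lemma}\label{lem:uniform}
For all $K\in\mathbb N$ and $\eps>0$ there is $\delta>0$ such that the following
holds in every normalized arrangement.
\begin{enumerate}[(a)]
\item A body $R$ with at most $K$ sides and area at most $\delta$ has
$\ell(\partial R)\le2+\eps$.
\item A ladder $\Lambda$ of area at most $\delta$, with end edges $e,e'$, has
$|\omega(e)-\omega(e')|\le\eps$ and
\[D(\Lambda)\le\tfrac12\min\{\omega(e),\omega(e')\}\,\ell(\Lambda)+\eps .\]
\item A triangle $f$ of area at most $\delta$ has
$\sum_{e\subset\partial f}\omega(e)\le2+\eps$ and
\[D(f)\le\tfrac12\sum_{e\subset\partial f}\omega(e)\,\ell(\partial f\setminus e)+\eps .\]
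\item Any other special cell $f$ with at most $K$ edges and area at most
$\delta$ admits weights $w(e,e')\ge0$ on its pairs of vertex-disjoint edges
such that $|\sum_{e'}w(e,e')-\omega(e)|\le\eps$ for every $e$, and
\[D(f)\le\tfrac12\sum_{\{e,e'\}}w(e,e')\,\ell\bigl(\partial f\setminus(e\cup e')\bigr)+\eps .\]
\end{enumerate}
\end{lemma}

\begin{proof}
If a statement fails for every $\delta$, there is a sequence of counterexamples
with a fixed number of sides and area tending to $0$. We apply
Lemma~\ref{lem:thin} and verify the statement in the limit with $\eps=0$, which
gives a contradiction. Part (a) is Lemma~\ref{lem:thin}(c).

For a cell, take the weights of Lemma~\ref{lem:polygon} for the limit angles.
By Lemma~\ref{lem:thin}(b) and Lemma~\ref{lem:polygon}(c),
\[
\tfrac12\sum_h m_h\ell_h
=\tfrac12\sum_{\{h,h'\}}\lambda_{hh'}(m_h+m_{h'})
=\sum_h(1-x_h)\ell_h ,
\]
and the right-hand side is the limit of $D(f)$. This proves (d). For a triangle
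with sides $h,i,j$ we have $m_h=w_{ij}\le\omega_i+\omega_j$. Moreover,
$\sum\omega_h\le\sum2(1-x_h)=2$, because $\sum x_h=2$. This proves (c).

In (b) we may assume $e\ne e'$. Let sides $1$ and $3$ of the body be the end
edges. With $x_i$ as in Lemma~\ref{lem:polygon} we have $x_1+x_3=1$, say
$x_1\ge\frac12$. So $\omega_1=\omega_3=2(1-x_1)$. The values $x(e,f)$ and
$x(e',f')$ for the end cells tend to $1-x_1$ and $x_1$, so $D(\Lambda)$ tends to
\[
\tfrac12(\ell_2+\ell_4)-(x_1-\tfrac12)(\ell_1-\ell_3).
\]
We claim that this equals $(1-x_1)(\ell_2+\ell_4)$, as required. This is clear
if $x_1=\frac12$. If $x_1>\frac12$, then $\theta_2+\theta_3<\pi$, so no two of
the sides $2,3,4$ are opposite. Lemma~\ref{lem:thin}(b) then gives
$\ell_1=\ell_2+\ell_3+\ell_4$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix $0<\eps<\frac14$ and put $K=\lceil1/\eps\rceil$. Let $\delta$ be given by
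Lemma~\ref{lem:uniform} for $K(K+2)$ and $\eps$. Consider a normalized
arrangement of $n$ circles, where $n$ is large in terms of $\eps$. We show that
$p_3\ge n-O(\eps n)$, where all constants hidden in $O(\cdot)$ are absolute.

We may assume $p_3\le n$. By~\cite{ADKPR24} we have $p_2\le2n-2$, and Euler's
formula gives $\sum_{k\ge5}(k-4)p_k=2p_2+p_3-8\le5n$. A \emph{port} is a pair
$(e,f)$ of a special cell $f$ and one of its edges. The number of ports is
\[
\sum_{k\ne4}kp_k\le 2p_2+3p_3+5\sum_{k\ge5}(k-4)p_k\le32n .
\]
Each ladder joins two ports, and each port belongs to one ladder.

A special cell is \emph{good} if it has at most $K$ edges and area at most
$\delta/(K+2)$. A ladder is \emph{good} if its area is at most $\delta/(K+2)$.
All others are \emph{bad}. The areas of the cells and ladders sum to $O(1)$, so
the number of bad ones is at most $32n/K+O(K/\delta)=O(\eps n)$. Each has demand
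$O(1)$, by Lemma~\ref{lem:normal} for cells and by definition for ladders. So
by~\eqref{eq:total},
\begin{equation}\label{eq:good}
\text{the good cells and ladders have total demand at least } n-O(\eps n).
\end{equation}

We join ports by weighted \emph{links} of two kinds. A good ladder with end
edges $e,e'$ gives a \emph{ladder link} of weight $\min\{\omega(e),\omega(e')\}$
between its two ports. In a good special cell $f$ that is not a triangle, we
join $(e,f)$ and $(e',f)$ by a \emph{cell link} of weight $w(e,e')$, as given by
Lemma~\ref{lem:uniform}(d). Round all weights down to multiples of $1/M$, where
$M$ is so large that the total change is below $1$. Replace each link of weight
$w$ by $Mw$ parallel copies.

At each port, match as many copies of the ladder link as possible with copies
of cell links. This arranges the copies into sequences in which the two kinds
alternate. Cell links join vertex-disjoint edges, so each sequence describes a
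corridor. By Lemma~\ref{lem:distinct}, no sequence is closed. Cut each sequence
into as few parts as possible with at most $K$ links each, and call the parts
\emph{chains}.

\begin{claim}\label{cl:number}
There are at most $M(p_3+O(\eps n))$ chains.
\end{claim}

Each sequence has two unmatched ends, so we count these. If both the cell and
the ladder of a port $(e,f)$ are good and $f$ is not a triangle, then the links
of either kind at the port have weight within $\eps$ of $\omega(e)$ before
rounding. Such ports account for $O(\eps n)M$ unmatched ends in total. A good
triangle accounts for at most $(2+\eps)M$, by Lemma~\ref{lem:uniform}(c). A bad
cell accounts for $O(M)$, by Lemma~\ref{lem:normal}, and so does a bad ladder.
Hence there are at most $M(p_3+O(\eps n))$ sequences. There are $O(n)M$ copies
of links altogether, so the cutting adds $O(n/K)M=O(\eps n)M$ further chains.
\qedclaim

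To each chain we assign a corridor. It consists of the quadrangles of the
ladders of the chain and the cells of its cell links. If the chain ends at a
port of a good triangle, we add this triangle, and we do so at both ends. We
ignore chains to which no cell is assigned. The body $R$ of such a corridor is
made of at most $K+2$ good cells and ladders. So it has at most $K(K+2)$ sides
and area at most $\delta$. Lemma~\ref{lem:uniform}(a) yields
\begin{equation}\label{eq:once}
\tfrac12\ell(\partial R)\le1+\eps .
\end{equation}

\begin{claim}\label{cl:length}
The sum of $\frac12\ell(\partial R)$ over all chains is at least $M(n-O(\eps n))$.
\end{claim}

Each copy of a ladder link contributes the two rails to the boundary walk of
its body. Each copy of a cell link between $(e,f)$ and $(e',f)$ contributes
$\partial f\setminus(e\cup e')$. Each copy of a ladder link at a port $(e,f)$ of
a good triangle is the end of a chain and contributes
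$\partial f\setminus e$ in addition. These contributions use different
incidences of edges with cells, so they add up. The weight of the ladder link
at a port $(e,f)$ of a good triangle is at least $\omega(e)-\eps$ before
rounding, except at the $O(\eps n)$ ports of bad ladders. By
Lemma~\ref{lem:uniform}(b)--(d), half of the total contribution is therefore at
least $M$ times the demand of all good cells and ladders, minus $O(\eps n)M$.
The claim follows from~\eqref{eq:good}.
\qedclaim

The two claims and~\eqref{eq:once} give
$n-O(\eps n)\le(1+\eps)\bigl(p_3+O(\eps n)\bigr)$. Hence $p_3\ge n-O(\eps n)$.
Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

The proof uses two properties of circles that pseudocircles lack. Bounded
curvature makes the angles of a thin cell behave like those of a Euclidean
polygon. The circle through three given points is transversal to a thin
corridor unless the corridor follows it. A proof of Conjecture~\ref{conj:FS}
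along these lines would need combinatorial substitutes for both.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maximum Number of Triangles}
\label{sec:max}

We return to pseudocircles. In an arrangement of great-pseudocircles with
$n\ge4$, no edge is incident to two triangles, so $p_3\le\frac43\binom n2$.
General intersecting arrangements can do better by a linear amount.

\begin{theorem}\label{thm:max}
Let $n$ be a power of two.
\begin{enumerate}[(i)]
\item For $n\ge4$ there is an intersecting arrangement of $n$ pseudocircles
with $\frac43\binom n2+\frac{n-4}6$ triangles.
\item For $n\ge8$ there is a digon-free intersecting arrangement of $n$
pseudocircles with $\frac43\binom n2+\frac{n-16}6$ triangles.
\end{enumerate}
\end{theorem}

Table~\ref{tab:max} lists the first values. For $n=4$ and $n=8$, part (i)
attains the exact maxima $8$ and $38$ found by computer in~\cite{FS21}.

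\begin{table}[htb]\centering
\begin{tabular}{l|r|r|r|r|r}
$n$ & 4 & 8 & 16 & 32 & 64\\\hline
Theorem~\ref{thm:max}(i) & 8 & 38 & 162 & 666 & 2698\\
Theorem~\ref{thm:max}(ii) & -- & 36 & 160 & 664 & 2696\\
$\lfloor\frac43\binom n2\rfloor$ & 8 & 37 & 160 & 661 & 2688
\end{tabular}
\caption{The number of triangles in the constructions.}
\label{tab:max}
\end{table}

The construction alternates two steps. The first is the doubling method for
pseudolines, see~\cite{Bl11}, whose use for pseudocircles was suggested
in~\cite{FS21}. The excess arises because we apply it to a curve that forms a
digon with every other curve. The second step provides such a curve again.

A \emph{hub arrangement of order $m$} is an intersecting arrangement of a
pseudocircle $H$ and $m$ further pseudocircles with two properties. First, each
of the $m$ curves forms a digon with $H$ on the inner side of $H$. The inside of
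$H$ then consists of $m$ digons and one cell with $2m$ edges, and the edges of
$H$ alternate between \emph{digon edges} and \emph{gap edges}. Second, the outer
cell at each gap edge is a triangle. Digons on the outer side of $H$ are called
\emph{outer digons}. They are not incident to $H$.

\begin{lemma}\label{lem:belt}
Let $\HH$ be a hub arrangement of even order $m\ge2$ with $t$ triangles. Then
there is an intersecting arrangement $\BB$ of $2m$ pseudocircles with
$t+2m^2-m$ triangles whose digons are the outer digons of $\HH$. It has a cell
$Z$ with exactly one edge on each pseudocircle. Exactly $m$ triangles and no
digon share an edge with $Z$.
\end{lemma}

\begin{proof}
Replace $H$ by $m$ parallel tracks in a narrow annulus, numbered $1,\dots,m$
from the inside. The other curves cut the annulus into $2m$ sectors, one for
each edge of $H$. In the sector of a digon edge, let the pairs of tracks
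$(1,2),(3,4),\dots,(m-1,m)$ cross. In the sector of a gap edge, let the pairs
$(2,3),\dots,(m-2,m-1)$ cross.

A curve that follows the tracks moves by one track per sector. It keeps its
direction until it reaches track $1$ or $m$, stays there for one gap sector,
and then turns back. In any $m$ consecutive sectors the order of the curves is
reversed, and each pair crosses once. So we obtain $m$ closed curves that cross
each other twice and cross each old curve twice. Each of them is on track $1$
in exactly one gap sector.

Each of the $m(m-1)$ new crossings in the sectors forms two triangles with the
curves that bound its sector. All other cells between tracks have at least four
edges. Each inner digon of $\HH$ gains a vertex and becomes a triangle. Outer
cells gain vertices only along digon edges. An outer cell at a digon edge has
at least four edges, since the two edges next to that edge lie on the same
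curve. So the $t$ triangles and the outer digons of $\HH$ are preserved, and
\[
p_3(\BB)=t+2m(m-1)+m .
\]

Let $Z$ be the central cell. Its edges are the $m$ inner arcs of the old curves
and the $m$ edges of track $1$ in the gap sectors. So it has one edge on each
curve. The cells across the former are triangles. The cells across the latter
have at least four edges.
\end{proof}

\begin{lemma}\label{lem:hub}
Let $\BB$ be an intersecting arrangement of $n\ge4$ pseudocircles with a cell
$Z$ that has exactly one edge on each pseudocircle. Suppose that exactly $s$
triangles and no digon share an edge with $Z$. Then there is a hub arrangement
of order $n$ with $p_3(\BB)+n-s$ triangles whose outer digons are the digons
of~$\BB$.
\end{lemma}

\begin{proof}
Draw a curve $H$ inside $Z$ close to its boundary, and push it slightly across
the middle of each edge of $Z$. This creates a digon with each curve, on the
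side of $H$ that contains the middle of $Z$. Between two consecutive digons,
$H$ cuts a triangle off a corner of $Z$. These $n$ triangles are the outer cells
at the gap edges. A cell across an edge of $Z$ gains two vertices there, so
exactly $s$ triangles are lost. No other cell changes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Applying Lemma~\ref{lem:belt} and then Lemma~\ref{lem:hub} turns a hub
arrangement of order $m$ with $t$ triangles into one of order $2m$ with
$t+2m^2$ triangles. The outer digons stay the same.

Three mutually tangent circles, slightly enlarged, form a hub arrangement of
order $2$ with two triangles. By induction, for each power of two $m\ge2$ there
is a hub arrangement of order $m$ with $\frac23(m^2-1)$ triangles. A last
application of Lemma~\ref{lem:belt} gives an arrangement of $n=2m$ pseudocircles
with
\[
p_3=\frac23(m^2-1)+2m^2-m=\frac{2n^2-2}{3}-\frac n2=\frac43\binom n2+\frac{n-4}{6}.
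\]
This proves (i).

For (ii), start with four great-circles, which form the graph of the
cuboctahedron. There are eight triangles and no digon. Each quadrangle has one
edge on each circle and shares an edge with four triangles. So
Lemma~\ref{lem:hub} gives a hub arrangement of order $4$ with eight triangles
and no outer digon. This is two triangles fewer than in the sequence above.
The same recursion now yields digon-free arrangements with two triangles fewer
than in~(i).
\end{proof}

Together with the upper bound of~\cite{FS21}, this shows that for powers of two
the maximum number of triangles is $\frac43\binom n2+\Theta(n)$, with or without
digons. We do not know whether the coefficient $\frac16$ can be improved.

\begin{problem}
Is there a constant $c$ such that every intersecting arrangement of $n$
pseudocircles satisfies $p_3\le\frac43\binom n2+\frac n6+c$?
\end{problem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
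\end{document}
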